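\documentclass[10pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\conv}{Conv}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\Proj}{Proj}

\title{Toric varieties with large lattice length are cut out by quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be an ample line bundle on an arbitrary projective toric variety $X$ of dimension $n$. We prove that $L$ embeds $X$ as a scheme-theoretic intersection of quadrics whenever $L\cdot C\ge n+1$ for every invariant curve $C$. Under the weaker assumption $L\cdot C\ge n$, which is the bound conjectured by Song and Zhu for Property $N_1$, we show that the ideal of $X$ is generated by quadrics and cubics, and that the quadrics alone define $X$ in a Zariski neighborhood of $X$.
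\end{abstract}

\maketitle

\section{Introduction}
Let $M$ be a lattice of rank $n$ and let $P\subseteq M_{\RR}=M\otimes_{\ZZ}\RR$ be an $n$-dimensional lattice polytope. Consider the polynomial ring $S_P=\CC[X_u\mid u\in P\cap M]$. The \emph{toric ideal} $I_P\subseteq S_P$ is spanned by the binomials
\[
X_{u_1}\cdots X_{u_r}-X_{u'_1}\cdots X_{u'_r}\qquad\text{with}\qquad u_1+\cdots+u_r=u'_1+\cdots+u'_r .
\]
It is a prime ideal without linear forms. We write $J_P\subseteq I_P$ for the ideal generated by the quadrics in $I_P$. The polytope $P$ is \emph{integrally closed} if, for each $r\ge 1$, every lattice point of $rP$ is a sum of $r$ lattice points of $P$. After integral closedness, the first question one asks about $P$ concerns its equations.

\begin{problem}
For which lattice polytopes $P$ do the quadrics in $I_P$ suffice to define the variety $\Proj (S_P/I_P)$?
\end{problem}

This can be understood in two ways. One may ask that $J_P=I_P$. One may also ask that $J_P$ and $I_P$ define the same subscheme of projective space, or equivalently that they agree in all large degrees. In the second case we say that $I_P$ is \emph{scheme-theoretically generated by quadrics}.

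The geometric meaning is as follows (cf.\ \cite{CLS}). The polytope $P$ corresponds to a normal projective toric variety $X$, with torus $T$, and an ample line bundle $L$ on $X$. The lattice points of $P$ index a basis of $H^0(X,L)$. If $P$ is integrally closed, then $L$ is very ample and projectively normal, and $I_P$ is the homogeneous ideal of $X\subseteq \PP H^0(X,L)$. If moreover $J_P=I_P$, then $L$ is said to satisfy Property $N_1$. Property $N_p$ asks in addition that the first $p-1$ modules of syzygies among the quadrics be generated by linear syzygies. Finally, the lattice lengths of the edges of $P$ are the degrees of $L$ on the $T$-invariant curves. Their minimum is the lattice length $L(P)$.

Song and Zhu proposed the following toric analogue of Mukai's conjecture, see \cite[\S 5]{SWZ26}.

\begin{conjecture}\label{conj}
Let $X$ be a projective toric variety of dimension $n\ge 2$. An ample line bundle on $X$ that has degree at least $n-1+p$ on each $T$-invariant curve satisfies Property $N_p$.
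\end{conjecture}

The conjecture holds for surfaces \cite{Sch04}, and for powers $A^{\otimes k}$ of an ample line bundle with $k\ge n-1+p$ \cite{HSS06}; the cases $p\le 1$ of the latter result appear in \cite{BGT97,ON02}. Song and Wen \cite{SW26} proved it for a class of smooth toric varieties whose rays form a unimodular system. For $p=0$, Song, Wen and Zhu \cite{SWZ26} proved it when $P$ is a simplex. For a general polytope, Gubeladze \cite{Gub12} obtained integral closedness from $L(P)\ge 4n(n+1)$, and Haase and Hofmann \cite{HH17} lowered this to $2n(n+1)$. These last three results do not address the equations of $X$.

In this paper, we treat the equations for all lattice polytopes, with a bound that exceeds the conjectured one by $1$.

\begin{theorem}\label{thm: main 1}
Let $P$ be a lattice polytope of dimension $n\ge 2$. Suppose $L(P)\ge n+1$. Then $I_P$ is scheme-theoretically generated by quadrics.
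\end{theorem}

Such a polytope is integrally closed (see Theorem \ref{thm: main 2}), so we have

\begin{corollary}
Let $X$ be a projective toric variety of dimension $n\ge 2$, with arbitrary singularities, and let $L$ be an ample line bundle on $X$. Suppose $L\cdot C\ge n+1$ for every $T$-invariant curve $C$. Then $X\subseteq \PP H^0(X,L)$ is projectively normal and is the scheme-theoretic intersection of the quadrics containing it. \qed
\end{corollary}

Most of the argument already works at the bound that Conjecture \ref{conj} predicts for $p=1$.

\begin{theorem}\label{thm: main 2}
Let $P$ be a lattice polytope of dimension $n\ge 2$. Suppose $L(P)\ge n$. Then
\begin{enumerate}
\item $P$ is integrally closed, and $I_P$ is generated by quadrics and cubics;
\item $X$, with its reduced structure, is a connected component of the scheme $\Proj(S_P/J_P)$.
\end{enumerate}
\end{theorem}

These results fall short of Conjecture \ref{conj}. We do not prove that $J_P=I_P$, and we do not treat $p\ge 2$. What we show for $L(P)\ge n+1$ is that the obstruction $I_P/J_P$ to Property $N_1$ is a module of finite length generated in degree three.

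The proof follows the outline of Bruns' criterion for scheme-theoretic generation in the smooth case \cite[Theorem 5.1]{Bru11}. That criterion has a condition at the vertices and a condition at the remaining lattice points, the latter suggested by Micha\l ek. To verify conditions of this kind, we express each point of $P$ as an average of points in the corners of $P$. We then choose a Euclidean structure adapted to these corners, using the isotropic position of Barthe \cite{Bar98} and Forster \cite{For02}. The required quadrics come from a closest vector and from a shortest vector of the lattice. The use of corner parallelepipeds, and of decompositions of real points of $2P$, goes back to Gubeladze \cite{Gub12}.

\section{Preliminaries}
This section collects notation and two known results. Faces are nonempty, and $P$ counts as a face of itself. For a face $G$, let $\lin G$ be the linear subspace parallel to its affine hull.

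\begin{definition}
The \emph{lattice length} of an edge $E$ is $\#(E\cap M)-1$, and $L(P)$ is the least lattice length of an edge of $P$. For a vertex $v$, let $E(v)\subseteq M$ be the set of primitive vectors pointing from $v$ along the edges at $v$, and put
\[
A_v=\conv(\{0\}\cup E(v)).
\]
\end{definition}

Thus $A_v$ is an $n$-dimensional lattice polytope with $0$ as a vertex, and
\begin{equation}\label{eq: corner}
v+cA_v\subseteq P\qquad\text{for }0\le c\le L(P).
\end{equation}

\begin{definition}
Let $G$ be a face of $P$ of dimension $d$. A \emph{$G$-frame} is a tuple $(v;e_1,\dots,e_n)$, where $v$ is a vertex of $G$, the vectors $e_1,\dots,e_n\in E(v)$ are linearly independent, and $e_1,\dots,e_d$ form a basis of $\lin G$. For $t>0$, define
\[
K_G(t)=\conv\Big\{v+t\sum_{i=1}^{j}e_i \;\Big|\; (v;e_1,\dots,e_n)\text{ is a $G$-frame},\ d\le j\le n\Big\}.
\]
\end{definition}

The following theorem will be applied to the polytopes $A_v$.

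\begin{theorem}[{\cite[Theorem 1.3.3]{BGT97}, see also \cite{ON02,HSS06}}]\label{thm: dilation}
If $A$ is a lattice polytope of dimension $n$, then $I_{nA}$ is generated by quadrics.
\end{theorem}

Let $W$ be a real vector space of dimension $d$. A \emph{weighted family} in $W$ is a finite list of nonzero vectors $a_i\in W$, possibly with repetitions, together with weights $\mu_i>0$. For a subspace $U\subseteq W$, put $\mu(U)=\sum_{a_i\in U}\mu_i$. We call the family \emph{balanced} if $\mu(W)=d$ and $\mu(U)\le\dim U$ for all $U$. We call it \emph{strictly balanced} if, in addition, $\mu(U)<\dim U$ whenever $0\ne U\ne W$.

The next lemma is a form of the theorem of Barthe \cite{Bar98} and Forster \cite{For02}. We include its short proof.

\begin{lemma}\label{lem: isotropic}
Let $(a_i,\mu_i)$ be a strictly balanced family in $W\neq 0$. Then there is an inner product on $W$ such that
\begin{equation}\label{eq: isotropic}
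w=\sum_i\mu_i\frac{\langle w,a_i\rangle}{\langle a_i,a_i\rangle}\,a_i\qquad\text{for all }w\in W.
\end{equation}
\end{lemma}

\begin{proof}
Identify $W$ with $\RR^d$. We minimize $\Psi(q)=\sum_i\mu_i\log q(a_i)$ over the positive definite quadratic forms $q$ of determinant $1$.

Let $q$ run through a minimizing sequence, and let $t_1\le\dots\le t_d$ be the eigenvalues of $q$. After passing to a subsequence, corresponding orthonormal eigenbases converge to a basis $b_1,\dots,b_d$. Let $U_j$ be the span of $b_1,\dots,b_j$, with $U_0=0$. There is a constant $c>0$ such that, far enough along the sequence, $q(a_i)\ge c\,t_j$ whenever $a_i\in U_j\setminus U_{j-1}$. Using $\sum_j\log t_j=0$ and summation by parts, we get
\begin{align*}
\Psi(q)-d\log c&\ge\sum_{j=1}^d\big(\mu(U_j)-\mu(U_{j-1})-1\big)\log t_j\\
&=\sum_{j=1}^{d-1}\big(j-\mu(U_j)\big)\log\frac{t_{j+1}}{t_j}.
\end{align*}
Each coefficient $j-\mu(U_j)$ is positive, so the ratios $t_{j+1}/t_j\ge 1$ are bounded. The sequence therefore stays in a compact set of positive definite forms, and $\Psi$ attains its minimum.

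Let $\langle\ ,\ \rangle$ be the inner product of a minimizer. The right-hand side of \eqref{eq: isotropic} defines a self-adjoint operator $R$ of trace $\mu(W)=d$. For a self-adjoint operator $H$ of trace zero, the derivative of $\Psi$ along the forms $w\mapsto\langle e^{\tau H}w,w\rangle$ at $\tau=0$ equals $\operatorname{tr}(HR)$. This vanishes for all such $H$. Hence $R$ is a scalar, and so $R$ is the identity.
\end{proof}

\section{A Covering Lemma and Two Lattice Lemmas}
We first show that the sets $K_G(t)$ cover $P$. The polytope need not be simple.

\begin{lemma}\label{lem: cover}
Let $t>0$ and suppose $L(P)\ge nt$. Then every point of $P$ lies in $K_G(t)$ for some face $G$.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be a nonempty chain of faces, and let $j$ be the dimension of its largest member. Extend $\mathcal C$ to a complete flag $\{v\}=F_0\subset F_1\subset\dots\subset F_n=P$. The edges of $F_i$ at $v$ span $\lin F_i$, so we can choose $e_i\in E(v)$ in $\lin F_i\setminus\lin F_{i-1}$. Put
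\[
p_{\mathcal C}=v+t(e_1+\dots+e_j).
\]
The tuple $(v;e_1,\dots,e_n)$ is a $G$-frame for every $G\in\mathcal C$, whence
\begin{equation}\label{eq: chain}
p_{\mathcal C}\in K_G(t)\qquad\text{for all }G\in\mathcal C.
\end{equation}
By \eqref{eq: corner}, $p_{\mathcal C}\in P$. It also lies in the affine hull of $F_j$, so it belongs to $F_j$, the largest member of $\mathcal C$.

The vertices of the second barycentric subdivision of $P$ correspond to the chains $\mathcal C$, and its simplices correspond to nested sequences $\mathcal C_0\subset\dots\subset\mathcal C_k$. Let $\phi\colon P\to P$ be the map that is affine on each simplex and sends the vertex $\mathcal C$ to $p_{\mathcal C}$. By \eqref{eq: chain} and convexity, $\phi$ maps the simplex $\mathcal C_0\subset\dots\subset\mathcal C_k$ into $K_G(t)$ for any $G\in\mathcal C_0$. So it is enough to show that $\phi$ is surjective.

If the vertex $\mathcal C$ lies in a face $F$, then all members of $\mathcal C$ are contained in $F$, and so $p_{\mathcal C}\in F$. Thus $\phi(F)\subseteq F$ for every face $F$. The linear homotopy from $\phi$ to the identity therefore preserves $\partial P$. Hence $\phi$ has degree one as a self-map of the pair $(P,\partial P)$, and it is surjective.
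\end{proof}

In the next two lemmas, $\Lambda$ is a lattice of full rank in a real vector space $W$ of dimension $d$.

\begin{lemma}\label{lem: closest}
Let $(a_i,\mu_i)$ be a balanced family in $W$ with all $a_i\in\Lambda$. For every $x\in W$, there exist $s_i\in[0,1]$ such that $x-\sum_i\mu_is_ia_i\in\Lambda$.
\end{lemma}

\begin{proof}
We use induction on $d$, the case $d=0$ being trivial.

Case (i): The family is strictly balanced. Take the inner product of Lemma \ref{lem: isotropic}. Let $y\in\Lambda$ be a lattice point closest to $x-\frac12\sum_i\mu_ia_i$, and put $w=x-\frac12\sum_i\mu_ia_i-y$. From $\|w\|\le\|w\pm a_i\|$ we get $|\langle w,a_i\rangle|\le\frac12\langle a_i,a_i\rangle$. By \eqref{eq: isotropic}, the numbers
\[
s_i=\frac12+\frac{\langle w,a_i\rangle}{\langle a_i,a_i\rangle}\in[0,1]
\]
satisfy $x-\sum_i\mu_is_ia_i=y$.

Case (ii): We have $\mu(U)=\dim U$ for some $0\ne U\ne W$. The $a_i$ lying in $U$ form a balanced family in $U$. In particular they span $U$, so $\Lambda\cap U$ is a lattice of full rank in $U$, and the image of $\Lambda$ is a lattice in $W/U$. The images of the other $a_i$ form a balanced family in $W/U$, since $\mu(U')-\mu(U)\le\dim (U'/U)$ for $U'\supseteq U$, with equality for $U'=W$. By induction, we can choose the $s_i$ with $a_i\notin U$ so that $x-\sum_{a_i\notin U}\mu_is_ia_i\in\Lambda+U$. A second use of induction, in $U$, gives the remaining $s_i$.
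\end{proof}

The following lemma is the key to Theorem \ref{thm: main 1}. The simplices in it are unrelated to each other, and they need not be unimodular.

\begin{lemma}\label{lem: shortest}
Suppose $d\ge1$. For $\alpha$ in a finite set, let $p_{\alpha0},\dots,p_{\alpha d}\in\Lambda$ be affinely independent, and let $\lambda_\alpha>0$ with $\sum_\alpha\lambda_\alpha=1$. Then there is a nonzero vector $f\in\Lambda$ of the form
\[
f=\sum_\alpha\lambda_\alpha\sum_{i=0}^dc_{\alpha i}\,p_{\alpha i},\qquad\text{where }|c_{\alpha i}|\le1\text{ and }\sum_{i=0}^dc_{\alpha i}=0\text{ for each }\alpha .
\]
\end{lemma}

\begin{proof}
Consider the family of all vectors $p_{\alpha i}-p_{\alpha j}$ with $i<j$, and give $p_{\alpha i}-p_{\alpha j}$ the weight $2\lambda_\alpha/(d+1)$. The total weight is $d$.

We claim that this family is strictly balanced. Let $U$ be a subspace of dimension $k$ with $0<k<d$, and fix $\alpha$. Partition $p_{\alpha0},\dots,p_{\alpha d}$ into congruence classes modulo $U$, of sizes $m_1,\dots,m_l$. Affine independence gives $\sum_h(m_h-1)\le k$, and in particular $m_h\le k+1$. The number of differences lying in $U$ is therefore
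\[
\sum_h\frac{m_h(m_h-1)}2\le\frac{k(k+1)}2 .
\]
Summing over $\alpha$, we obtain $\mu(U)\le k(k+1)/(d+1)<k$, as claimed.

Take the inner product of Lemma \ref{lem: isotropic}, and let $f$ be a shortest nonzero vector of $\Lambda$. For $0\ne a\in\Lambda$, put $s(a)=\langle f,a\rangle/\langle a,a\rangle$, so that $s(-a)=-s(a)$. If $a\ne\pm f$, then $\|f\pm a\|\ge\|f\|$. Hence
\begin{equation}\label{eq: half}
|s(a)|\le\tfrac12\quad\text{for }a\ne\pm f,\qquad\text{while}\qquad |s(\pm f)|=1 .
\end{equation}
Define
\[
c_{\alpha i}=\frac2{d+1}\sum_{j\ne i}s(p_{\alpha i}-p_{\alpha j}).
\]
Since $s$ is odd, we have $\sum_ic_{\alpha i}=0$, and \eqref{eq: isotropic} gives
\[
f=\sum_\alpha\frac{2\lambda_\alpha}{d+1}\sum_{i<j}s(p_{\alpha i}-p_{\alpha j})\,(p_{\alpha i}-p_{\alpha j})=\sum_\alpha\lambda_\alpha\sum_{i=0}^dc_{\alpha i}\,p_{\alpha i}.
\]
For fixed $\alpha$ and $i$, the $d$ vectors $p_{\alpha i}-p_{\alpha j}$ with $j\ne i$ are linearly independent, so at most one of them equals $\pm f$. By \eqref{eq: half},
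\[
|c_{\alpha i}|\le\frac2{d+1}\Big(1+\frac{d-1}2\Big)=1. \qedhere
\]
\end{proof}

\begin{remark}
The bound $|c_{\alpha i}|\le 1$ is optimal. Indeed, for a single unimodular simplex, the coefficients $c_{\alpha i}$ of a lattice vector are integers.
\end{remark}

\section{Proof of the Main Theorems}
Theorem \ref{thm: main 2} will follow from Propositions \ref{prop: split}, \ref{prop: cubics} and \ref{prop: chart}. These rest on Lemma \ref{lem: cover} with $t=\frac12$ and on Lemma \ref{lem: closest}. For Theorem \ref{thm: main 1} we must also show that the quadrics have no common zero away from $X$. This is the role of Proposition \ref{prop: midpoint}, which uses Lemma \ref{lem: cover} with $t=1$ and Lemma \ref{lem: shortest}.

\begin{proposition}\label{prop: split}
Suppose $L(P)\ge n\ge2$.
\begin{enumerate}
\item For all $r\ge2$, we have $rP=(P\cap M)+(r-1)P$. In particular, $P$ is integrally closed.
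\item Let $v$ be a vertex of $P$, and let $u\in P\cap M$ lie outside $v+nA_v$. Then $u+v=y+z$ for some $y,z\in P\cap M$, both different from $v$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $x$ be any real point of $2P$. By Lemma \ref{lem: cover}, $x/2\in K_G(\frac12)$ for some face $G$, of dimension $d$, say. Thus
\begin{equation}\label{eq: x}
x=\sum_\alpha\lambda_\alpha\Big(2v_\alpha+\sum_{i=1}^{j_\alpha}e_{\alpha i}\Big),
\end{equation}
where the $(v_\alpha;e_{\alpha1},\dots,e_{\alpha n})$ are $G$-frames, $d\le j_\alpha\le n$, $\lambda_\alpha>0$ and $\sum_\alpha\lambda_\alpha=1$.

For each $\alpha$, the vectors $e_{\alpha1},\dots,e_{\alpha d}$ form a basis of $W=\lin G$. So the vectors $e_{\alpha i}$ with $i\le d$, taken with weights $\lambda_\alpha$, form a balanced family in $W$. Fix a vertex $w$ of $G$, and apply Lemma \ref{lem: closest} to $\Lambda=M\cap W$ and the vector $w-\sum_\alpha\lambda_\alpha v_\alpha\in W$. We obtain $s_{\alpha i}\in[0,1]$ such that
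\begin{equation}\label{eq: y}
y:=\sum_\alpha\lambda_\alpha\Big(v_\alpha+\sum_{i=1}^ds_{\alpha i}e_{\alpha i}\Big)
\end{equation}
lies in $M$. Then
\begin{equation}\label{eq: z}
z:=x-y=\sum_\alpha\lambda_\alpha\Big(v_\alpha+\sum_{i=1}^d(1-s_{\alpha i})e_{\alpha i}+\sum_{i=d+1}^{j_\alpha}e_{\alpha i}\Big).
\end{equation}
In \eqref{eq: y} and \eqref{eq: z}, each point in parentheses has the form $v_\alpha+\sum_{i=1}^n\theta_ie_{\alpha i}$ with $\theta_i\in[0,1]$. It therefore lies in the simplex
\[
\Delta_\alpha=v_\alpha+n\conv(0,e_{\alpha1},\dots,e_{\alpha n})\subseteq P .
\]
Hence $y\in P\cap M$ and $z\in P$. This proves (1) for $r=2$, and the general case follows by adding $(r-2)P$. Integral closedness follows by induction on $r$.

For (2), take $x=u+v$. Then $z\in M$ as well. Suppose that $y=v$ or $z=v$. As $v$ is an extreme point of $P$, every point in parentheses in the corresponding formula equals $v$, and $v$ must be a vertex of each $\Delta_\alpha$. Since $\theta_i\le1<n$, this vertex can only be $v_\alpha$. So $v_\alpha=v$ for all $\alpha$, and \eqref{eq: x} gives $u=x-v\in v+nA_v$, contrary to the assumption.
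\end{proof}

\begin{proposition}\label{prop: cubics}
Suppose $L(P)\ge n\ge 2$. Then $I_P$ is generated in degrees at most three.
\end{proposition}

\begin{proof}
Fix $r\ge4$ and $x\in rP\cap M$. Consider the graph on
\[
D=\{y\in P\cap M\mid x-y\in(r-1)P\}
\]
in which $y$ and $y'$ are adjacent if $x-y-y'\in(r-2)P$. We first show that it is connected. Put
\[
\Omega=(r-2)P\cap(x-2P),\qquad \Omega_y=(r-2)P\cap(x-y-P)\quad\text{for }y\in D .
\]
The $\Omega_y$ are finitely many nonempty closed subsets of the convex set $\Omega$. They cover $\Omega$, by Proposition \ref{prop: split}(1) applied to the points $x-w\in 2P$ with $w\in\Omega$. Since $\Omega$ is connected, it suffices to join $y$ to $y'$ when there is a point $w\in\Omega_y\cap\Omega_{y'}$. As $r-2\ge2$, we can write $w=z+w'$ with $z\in P\cap M$ and $w'\in(r-3)P$. Then
\[
x-y-z=(x-y-w)+w'\in(r-2)P,
\]
and the same holds for $y'$. So $z\in D$, and $z$ is equal or adjacent to each of $y$ and $y'$.

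Let $\mathcal F$ be the set of monomials $X_{u_1}\cdots X_{u_r}$ with $u_1+\dots+u_r=x$. Every variable dividing a member of $\mathcal F$ is indexed by $D$. If $y$ and $y'$ are adjacent, then $X_yX_{y'}$ divides a member of $\mathcal F$, because $P$ is integrally closed. Thus any two members of $\mathcal F$ are linked by a sequence in $\mathcal F$ in which consecutive monomials share a variable. Their difference then lies in the ideal generated by $(I_P)_{r-1}$. As $x$ varies, these differences span $(I_P)_r$, so $I_P$ has no minimal generator of degree $r$.
\end{proof}

\begin{proposition}\label{prop: chart}
Suppose $L(P)\ge n\ge2$. Then $I_P[X_v^{-1}]=J_P[X_v^{-1}]$ for every vertex $v$ of $P$.
\end{proposition}

\begin{proof}
Put $Q=v+nA_v\subseteq P$, so that $S_Q\subseteq S_P$ and $I_P\cap S_Q=I_Q$. Choose an affine function $h$ that is integral on $M$, vanishes at $v$, and is positive on $P\setminus\{v\}$.

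We claim that every variable $X_u$ is congruent modulo $J_P[X_v^{-1}]$ to an element of $S_Q[X_v^{-1}]$. We argue by induction on $h(u)$. There is nothing to prove if $u\in Q$. Otherwise, take $y$ and $z$ as in Proposition \ref{prop: split}(2). Then $X_uX_v-X_yX_z\in J_P$, so $X_u\equiv X_v^{-1}X_yX_z$. The numbers $h(y)$ and $h(z)$ are positive and add up to $h(u)$. Both are thus smaller than $h(u)$, and the claim follows.

Now let $g\in I_P[X_v^{-1}]$. By the claim, $g$ is congruent modulo $J_P[X_v^{-1}]$ to some $g'\in S_Q[X_v^{-1}]$. Since $J_P\subseteq I_P$, we have $g'\in I_Q[X_v^{-1}]$. By Theorem \ref{thm: dilation}, $I_Q$ is generated by quadrics, so $I_Q\subseteq J_P$. Hence $g\in J_P[X_v^{-1}]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main 2}]
Part (1) is contained in Propositions \ref{prop: split} and \ref{prop: cubics}. For (2), put $Z=\Proj(S_P/J_P)$, and let $U\subseteq\Proj S_P$ be the union of the open sets $\{X_v\ne0\}$, where $v$ runs over the vertices of $P$. These sets restrict to the standard affine cover of $X$, so $X\subseteq U$. By Proposition \ref{prop: chart},
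\begin{equation}\label{eq: local}
Z\cap U=X\qquad\text{as schemes}.
\end{equation}
Thus $X$ is an open and closed subscheme of $Z$, and it is connected.
\end{proof}

We turn to the lattice points that are not vertices.

\begin{proposition}\label{prop: midpoint}
Let $P$ be a lattice polytope of dimension $n\ge1$ with $L(P)\ge n+1$. If $u\in P\cap M$ is not a vertex of $P$, then $u\pm f\in P$ for some nonzero $f\in M$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem: cover}, $u\in K_G(1)$ for some face $G$. Let $d=\dim G$.

Case (i): $d\ge1$. Write
\[
u=\sum_\alpha\lambda_\alpha\Big(v_\alpha+\sum_{i=1}^{j_\alpha}e_{\alpha i}\Big),
\]
with $G$-frames, indices $j_\alpha$ and weights $\lambda_\alpha$ as in \eqref{eq: x}. Apply Lemma \ref{lem: shortest} to $W=\lin G$ and $\Lambda=M\cap W$, with $p_{\alpha0}=0$ and $p_{\alpha i}=e_{\alpha i}$ for $1\le i\le d$. The resulting nonzero vector $f\in M$ satisfies
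\[
u\pm f=\sum_\alpha\lambda_\alpha\Big(v_\alpha+\sum_{i=1}^d(1\pm c_{\alpha i})e_{\alpha i}+\sum_{i=d+1}^{j_\alpha}e_{\alpha i}\Big).
\]
For each $\alpha$, the coefficients of the $e_{\alpha i}$ are nonnegative, and their sum is $j_\alpha\mp c_{\alpha0}\le n+1$. So each point in parentheses lies in $v_\alpha+(n+1)A_{v_\alpha}\subseteq P$. Hence $u\pm f\in P$.

Case (ii): $G=\{v\}$ is a vertex. Then $u\in v+nA_v$. Triangulating $A_v$ by coning from the vertex $0$, we find linearly independent $e_1,\dots,e_n\in E(v)$ with
\[
u=v+\sum_{i=1}^na_ie_i,\qquad a_i\ge0,\qquad\sum_{i=1}^na_i\le n .
\]
The $a_i$ are not all zero, since $u\ne v$. If some $a_i\ge1$, then $f=e_i$ works, by \eqref{eq: corner}.

Otherwise, one of $a_1,\dots,a_n$ is not an integer. Put $a_0=n+1-\sum_{i=1}^na_i$. Then
\[
\sum_{i=0}^n\lfloor2a_i\rfloor>2(n+1)-(n+1)=n+1,
\]
so there are integers $0\le b_i\le2a_i$ with $\sum_{i=0}^nb_i=n+1$. The numbers $2a_i-b_i$ are also nonnegative with sum $n+1$. By \eqref{eq: corner}, both
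\[
y=v+\sum_{i=1}^nb_ie_i\qquad\text{and}\qquad 2u-y=v+\sum_{i=1}^n(2a_i-b_i)e_i
\]
lie in $P$. Since $y\ne u$, we can take $f=y-u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main 1}]
We keep the notation $Z$ and $U$. By \eqref{eq: local}, it suffices to show that every closed point $\xi$ of $Z$ lies in $U$. We argue as in \cite{Bru11}. Let
\[
\Sigma=\{u\in P\cap M\mid X_u(\xi)\ne0\},
\]
and let $u$ be a vertex of $\conv(\Sigma)$. Suppose that $u$ is not a vertex of $P$. By Proposition \ref{prop: midpoint}, $J_P$ contains a binomial $X_u^2-X_{u+f}X_{u-f}$ with $f\ne0$. This binomial vanishes at $\xi$, so both $u+f$ and $u-f$ belong to $\Sigma$, which contradicts the choice of $u$. Therefore $u$ is a vertex of $P$, and $\xi\in U$. We conclude that $Z=X$ as schemes.
\end{proof}

\begin{remark}
The bounds leave little room. For $n=2$, the triangle with vertices $(1,0)$, $(0,1)$ and $(-1,-1)$ has $L(P)=n-1$, and $X$ is a cubic surface in $\PP^3$, which lies on no quadric. For every $n\ge3$, there are lattice simplices $A$ for which $(n-2)A$ is not very ample \cite{EW91}, so a line bundle with $L\cdot C\ge n-2$ need not embed $X$ at all.
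\end{remark}

\section{Some Open Problems}
Two steps separate our theorems from the case $p=1$ of Conjecture \ref{conj}. The first is to lower $n+1$ to $n$ in Theorem \ref{thm: main 1}. If $L(P)\ge n$, then Proposition \ref{prop: midpoint} applies to every proper face of $P$ of positive dimension. By the proof of Theorem \ref{thm: main 1}, it would therefore be enough to answer the following question affirmatively.

\begin{problem}
Let $P$ be a lattice polytope of dimension $n\ge 2$ with $L(P)=n$. Is every interior lattice point of $P$ the midpoint of two other lattice points of $P$?
\end{problem}

The second step is to pass from the scheme to the ideal. By Theorem \ref{thm: main 2}(1), this is a question about degree three only.

\begin{problem}
Suppose $L(P)\ge n$. Can any two triples of lattice points of $P$ with the same sum be connected by moves that replace two of the points by two lattice points of $P$ with the same sum?
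\end{problem}

Finally, Theorem \ref{thm: main 1} suggests a local form of Conjecture \ref{conj} for every $p$, which may be more accessible than the conjecture itself.

\begin{problem}
Let $p\ge 2$, and suppose $L\cdot C\ge n+p$ for every $T$-invariant curve $C$. Does the ideal sheaf of $X\subseteq\PP H^0(X,L)$ admit an exact sequence of sheaves
\[
\mathcal O(-p-1)^{\oplus b_p}\to\cdots\to\mathcal O(-3)^{\oplus b_2}\to\mathcal O(-2)^{\oplus b_1}\to\mathcal I_X\to0\ ?
\]
\end{problem}

\end{document}
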